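# A short proof of the Hemmingsson–Li–Li theorem on conformal measures of correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmingsson, Li and Li proved that a minimal limit set of a relatively hyperbolic (anti)holomorphic correspondence carries a non-atomic conformal measure and has dimension less than 2, provided the critical exponent is finite and exceeds the parabolic exponents. We give a short elementary proof. It rests on one application of Hölder's inequality, which shows that above the parabolic exponents, convergence of the Poincaré series is an open condition.

## 1. Introduction

### Setting

Let $F$ be a correspondence on $\widehat{\mathbb C}$ given by an algebraic curve $P(z,w)=0$ or $P(\bar z,w)=0$ with finite projections. Distances, areas and the derivative norm $|f'|$ are spherical. A *branch of level $n$* is a single-valued (anti)holomorphic function $f$ on a domain with $f(y)\in F^n(y)$. Put
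$$\Lambda_+(y)=\bigcap_{n}\overline{\bigcup_{k\ge n}F^k(y)},\qquad P_s(y)=\sum_{n\ge0}\ \sum_{f\text{ of level }n}|f'(y)|^s .$$
By convention $P_s(y)=\infty$ unless all branches of all levels are defined on a common neighbourhood of $y$.

Fix $x$, and write $\Lambda=\Lambda_+(x)$ and $\delta=\inf\{s>0:P_s(x)<\infty\}$. Let $\Omega$ be the set of parabolic periodic points in $\Lambda$, that is, points fixed by a branch of positive level whose multiplier is a root of unity.

A probability measure $\mu$ on $\Lambda$ is *$s$-conformal* if $\mu(f(A))=\int_A|f'|^s\,d\mu$ for every *special pair* $(A,f)$. This means that $A$ is a connected Borel set, $f$ is a branch of $F$ injective on $A$, and $f(A\setminus\Lambda)\cap\Lambda=\emptyset$.

In [HLL], $F$ is assumed *relatively hyperbolic* on $\Lambda$, and $\Lambda$ is assumed *minimal*. We use the following parts of these two definitions.

* **(H1)** $F(\Lambda)\subset\Lambda$, and the sets $F(z)$, $z\in\Lambda$, are pairwise disjoint. The set $\Lambda$ has empty interior and has no proper nonempty closed forward invariant subset.
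* **(H2)** Near each point of $\Lambda$, $F$ consists of $d$ branches with distinct values. These branches may have critical points.
* **(H3)** $\Omega$ is finite, and no branch of positive level fixing a point of $\Omega$ is the identity.
* **(H4)** Each $z\in\Lambda\setminus\Omega$ has a neighbourhood $U_z$ on which all branches of all levels are defined, and such that:
  * (a) for each $n$, the sets $F^n(y)$, $y\in U_z\cup\Lambda$, are pairwise disjoint;
  * (b) $\Lambda_+(y)\subset\Lambda$ for $y\in U_z$;
  * (c) $\bigcup_nF^n(U_z)$ omits three points.

In the terminology of [HLL, §2], (H1) is the inverse-like property together with part of minimality (1). Condition (H2) says $\Lambda\cap\operatorname{Sing}_F=\emptyset$, which follows from item (1) of both definitions. Condition (H3) follows from minimality (3) and relative hyperbolicity (2). Condition (H4) follows from minimality (2) and relative hyperbolicity (3).

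At $\omega\in\Omega$, some even iterate of the branch fixing $\omega$ has the form $z+az^{p+1}+\cdots$, $a\neq0$, in a local coordinate. This defines the petal number $p=p(\omega)$. Put
$$\theta=\max_{\omega\in\Omega}\frac{p(\omega)}{p(\omega)+1}<1,$$
with $\theta=0$ if $\Omega=\emptyset$.

**Theorem** ([HLL, Theorem 3]). *Assume (H1)–(H4) and $\theta<\delta<\infty$. Then $\Lambda$ carries a non-atomic $\delta$-conformal measure, and $\operatorname{HD}(\Lambda)\le\delta<2$.*

### Previous work

Conformal measures were constructed by Patterson [P] and Sullivan [S]. For parabolic rational maps, the corresponding results are due to Denker and Urbański [DU] and to Aaronson, Denker and Urbański [ADU]. McMullen [M] treats geometrically finite maps, and Freiberger [F] studied conformal measures for matings.

The only proof of the Theorem that I know is in [HLL, §§4–5]. It modifies the Poincaré series to force divergence, and checks conformality with a separate analysis at critical points. It then estimates the mass of small balls for measures of full support, and proves that $\Lambda$ has zero area by a density argument. Finally it gets $\delta<2$ from Besicovitch's covering theorem, and refers to Denker and Urbański for the comparison with Hausdorff measure.

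### What is new

Our proof uses none of these steps. Before constructing any measure, we prove that **if the series converges at some $s>\theta$, then it converges at a smaller exponent** (Lemma 3). This one fact does three jobs.

* The series diverges at $\delta$, so it needs no modification.
* Divergence excludes atoms at non-periodic points.
* The series converges at $2$ by an area count, so $\delta<2$.

The bound $\operatorname{HD}(\Lambda)\le\delta$ comes from a direct covering. Beyond basic analysis, we use only Montel's theorem and Koebe's distortion theorem.

Divergence at $\delta$ is not proved in [HLL]. Neither is the following by-product.

**Corollary.** *Under (H1)–(H4) alone, $\operatorname{HD}(\Lambda)<2$. If $\operatorname{HD}(\Lambda)>\theta$, for instance if $\Lambda$ contains a nondegenerate continuum, then $\Lambda$ carries a non-atomic $h$-conformal measure for some $h$ with $\operatorname{HD}(\Lambda)\le h<2$.*

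Several ingredients have precedents. For groups, a gap above the parabolic exponents implies divergence [DOP], and [DPPS] proves this without measures. Avila and Lyubich [AL] obtain $\delta<2$ for certain Feigenbaum maps by perturbing a recursive estimate at exponent 2. The area count and the orbital measures go back to [P, S]. The tail estimate at parabolic points is the one used in [ADU, M, HLL].

## 2. Local estimates

### Chains

The set $F(\Lambda)$ is closed and forward invariant. By (H2), so is the closure of the forward orbit of any point of $\Lambda$. Hence, by (H1), $F(\Lambda)=\Lambda$ and *every forward orbit in $\Lambda$ is dense*. Each $w\in\Lambda$ therefore lies in $F(g(w))$ for a unique $g(w)\in\Lambda$. The map $g$ has closed graph, so it is continuous.

A *chain* of length $n\geq 0$ is a sequence $\gamma=(y_0,\dots,y_n)$ with $y_{j+1}\in F(y_j)$. Write $\gamma^+=y_n$. By (H2), a chain close to $\Lambda$ determines a branch $f_\gamma$ of level $n$ at $y_0$. Its *weight* is $|\gamma|=|f_\gamma'(y_0)|$. Weights multiply under concatenation.

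For $w\in\Lambda$, the only chain in $\Lambda$ of length $n$ ending at $w$ is $(g^nw,\dots,gw,w)$. Call its weight $\rho_n(w)$. In particular, chains from $z\in\Lambda\setminus\Omega$ correspond bijectively to branches at $z$, and
$$P_s(z)=\sum_{\gamma\text{ from }z}|\gamma|^s .$$

### Good discs

Let $z\in\Lambda\setminus\Omega$. The branches on $U_z$ are injective by (H4a). By (H4c) and Montel's theorem they are equicontinuous, so on a smaller disc they all have small images. Koebe's theorem therefore applies in the spherical metric.

It gives a disc $D=B(z,r)$, which we call *good*, and a constant $C\ge1$ with the following property. Every branch $f$ on $D$, with $\|f\|:=|f'(z)|>0$, satisfies
$$\|f\|/C\le |f'|\le C\|f\|\quad\text{on }D.\tag{1}$$
Consequently, whenever $B(y,\tau)\subset D$,
$$B\big(f(y),\tau\|f\|/C\big)\subset f(B(y,\tau))\subset B\big(f(y),C\tau\|f\|\big).\tag{2}$$
Also, by (H4a),
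$$f(D\setminus\Lambda)\cap\Lambda=\emptyset.\tag{3}$$

**Lemma 1.** *If $P_s$ is finite at one point of one good disc, then it is bounded on each good disc.*

*Proof.* By (1), the values of $P_s$ on a good disc are comparable. So we may suppose $P_s(z)<\infty$ at the centre $z$. The orbit of $z$ is dense in $\Lambda$, so some branch $f$ sends $z$ into any prescribed good disc. Now use $\|f\|^sP_s(f(z))\le P_s(z)$. ∎

### Parabolic points

The map $g$ permutes $\Omega$. So at each $\omega\in\Omega$, exactly one branch $T$ of $F$ sends $\omega$ into $\Omega$, and $T$ is locally invertible. Fix an even $q$ such that $T^q$ fixes each point of $\Omega$ with multiplier 1.

We recall the Leau–Fatou computation. Let $\phi(z)=z+az^{p+1}+\cdots$ and $u(z)=-1/(paz^p)$. Taylor expansion gives
$$u(\phi(z))=u(z)+1+O(z),\qquad \phi'(z)=\big(\phi(z)/z\big)^{p+1}\big(1+O(z^{p+1})\big).\tag{4}$$
Suppose $z,\dots,\phi^n(z)$ lie in a small fixed disc about $0$, and $|z|\ge\eta>0$. By the first formula, $\operatorname{Re}u$ increases by at least $1/2$ at each step, so $|\phi^j(z)|=O(j^{-1/p})$ for $1\le j\le n$. Multiply the second formula along the orbit. The main factors telescope and the errors are summable, so
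$$|(\phi^n)'(z)|\le C_\eta\, n^{-(p+1)/p}.\tag{5}$$

Let $W$ be a union of open discs centred at the points of $\Omega$, so small that:

* the computation above applies in each disc to $T^q$ and to $T^{-q}$;
* (H2) holds on a neighbourhood of $\overline W$, and the branches other than $T$ map $W$ outside $W$;
* $T$ is injective on $W$, and $g=T^{-1}$ on $\Lambda\cap W$;
* the compact set $K=\Lambda\setminus W$ is nonempty, unless $\Lambda=\Omega$.

The identity $g=T^{-1}$ near $\Omega$ follows from (H2) and the continuity of $g$. Fix finitely many good discs $D_i$ covering $K$.

An *excursion* is a chain $(y_0,\dots,y_n)$ with $n\ge1$ and $y_1,\dots,y_{n-1}\in W$.

**Lemma 2.** *Let $E\subset(\Lambda\cup W)\setminus\Omega$ be compact. Put $e_m(s)=\sup_{y\in E}\sum_\gamma|\gamma|^s$, summing over the excursions from $y$ of length at least $m$. For $s>\theta$ we have $e_1(s)<\infty$, and $e_m(s)\to0$ as $m\to\infty$, locally uniformly in $s$.*

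*Proof.* If $\Omega=\emptyset$, all excursions have length 1 and the claim is clear. Otherwise, all steps of an excursion except the first and last use $T$. So there are at most $d^2$ excursions of length $n$ from $y$. Single steps have bounded weight, and $y_1$ lies in the compact set $F(E)$, which misses $\Omega$. By (5), each of these excursions has weight at most $C'n^{-1/\theta}$, with $C'$ depending only on $E$. Sum over $n\ge m$. ∎

From now on, $e_m(s)$ refers to $E=K$.

## 3. The exponents of convergence

In §§3–4 we assume (H1)–(H4) and $\Lambda\ne\Omega$, but nothing about $\delta$. Let $I$ be the set of $s>0$ for which $P_s$ is finite on the good discs, and put $h=\inf I$. If $s\in I$, then every larger exponent is in $I$.

**Lemma 3 (openness).** *If $s\in I$ and $s>\theta$, then $h<s$.*

*Proof.* For a function $\varphi\ge0$ on $K$ and $z\in K$, put
$$R_t\varphi(z)=\sum_\gamma|\gamma|^t\varphi(\gamma^+),$$
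summing over the excursions from $z$ that end in $K$. Then $G_t=\sum_{k\ge0}R_t^k1$ is the part of $P_t$ contributed by chains ending in $K$. Cutting an arbitrary chain at its last visit to $K$ gives
$$G_t\le P_t\le(1+e_1(t))\,G_t\quad\text{on }K.\tag{6}$$

By Lemma 1, $G:=G_s$ satisfies $1\le G\le M$ for some constant $M>1$. Fix $s_0\in(\theta,s)$. Then
$$R_sG=G-1\le(1-1/M)\,G,\qquad R_{s_0}G\le Me_1(s_0)\,G.$$
For $0<\varepsilon<1$ and $t=(1-\varepsilon)s+\varepsilon s_0$, Hölder's inequality gives
$$R_tG\le(R_sG)^{1-\varepsilon}(R_{s_0}G)^{\varepsilon}\le\lambda G,\qquad \lambda=(1-1/M)^{1-\varepsilon}\big(Me_1(s_0)\big)^{\varepsilon}.$$
For small $\varepsilon$ we have $\lambda<1$, so $G_t\le\sum_kR_t^kG\le M/(1-\lambda)$. By (6), $t\in I$. ∎

**Lemma 4.** *We have $2\in I$. Hence $h<2$ by Lemma 3.*

*Proof.* Take a good disc $D=B(z,r)$ with constant $C$, and put $\varepsilon=r/(2C^2)$. Since $\Lambda$ is nowhere dense, there is a disc $B=B(y,\tau)$ with $B(y,2\tau)\subset B(z,\varepsilon)\setminus\Lambda$. By (1), $\operatorname{area}f(B)\ge C^{-2}\|f\|^2\operatorname{area}B$ for every branch $f$ on $D$. So it suffices to show that the sets $f(B)$ have bounded overlap.

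By (2) and (3), every $w\in f(B)$ satisfies
$$\tau\|f\|/C\le\operatorname{dist}(w,\Lambda)\le\operatorname{dist}(w,f(z))<C\varepsilon\|f\|.\tag{7}$$
Taking $w=f(y)$ and using (H4b), we see that $\|f\|\to0$ uniformly as the level of $f$ tends to infinity.

Now fix $w$, and a point $\zeta\in\Lambda$ nearest to $w$. Suppose $w\in f(B)$ with $f$ of level $n$. By (7), $\operatorname{dist}(\zeta,f(z))<2C\varepsilon\|f\|=r\|f\|/C$. Hence $\zeta\in f(D\cap\Lambda)$, by (2) and (3). Thus $g^n\zeta\in D$, and $f$ is the branch along the chain $(g^n\zeta,\dots,\zeta)$. So at most one $f$ occurs at each level.

Moreover, by (1) and (7), $\rho_n(\zeta)$ is comparable to $\operatorname{dist}(w,\Lambda)$, with constants independent of $w$ and $n$. Suppose levels $n<m$ both occur. Then the chain of length $m-n$ from $g^m\zeta\in D$ to $g^n\zeta$ has weight $\rho_m(\zeta)/\rho_n(\zeta)$, which is bounded away from zero. Since derivatives on $D$ tend to zero with the level, $m-n$ is bounded independently of $w$. ∎

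**Lemma 5.** $\operatorname{HD}(\Lambda)\le h$.

*Proof.* The set $Z=\bigcup_{n\geq0}F^n(\Omega)=\bigcup_{n\geq0}g^{-n}(\Omega)$ is countable. We claim that the $g$-orbit of each $w\in\Lambda\setminus Z$ visits $K$ infinitely often.

Otherwise the orbit eventually stays in $W\setminus\Omega$. Apply (4) to $\phi=T^{-q}$. The orbit enters an open set $V=\{\operatorname{Re}u>b\}$ in a punctured disc of $W$, where $b$ is so large that $\phi(V)\subset V$ and $g^q=\phi$ on $V\cap\Lambda$. Then $V$ meets $\Lambda$ but misses $Z$. This contradicts the density of forward orbits and proves the claim.

So for every $N$, the set $\Lambda\setminus Z$ is covered by the sets $f(D_i)$ with $f$ of level at least $N$. For $s\in I$, (2) bounds $\sum(\operatorname{diam}f(D_i))^s$ by a constant times the tails of finitely many convergent series. Letting $N\to\infty$ shows that $\Lambda$ has zero $s$-dimensional Hausdorff measure. ∎

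## 4. The measure

**Proposition 6.** *If $h>\theta$, then $P_h=\infty$ on $\Lambda\setminus\Omega$, and $\Lambda$ carries a non-atomic $h$-conformal measure.*

*Proof.* Lemma 3 gives $h\notin I$, which by Lemma 1 is the first assertion. Fix $z\in K$. By Fatou's lemma, $P_s(z)\to\infty$ as $s\downarrow h$. Let $\mu$ be a weak limit, along a sequence $s\downarrow h$, of the probability measures
$$\mu_s=\frac1{P_s(z)}\sum_{\gamma\text{ from }z}|\gamma|^s\,\mathrm{Dirac}_{\gamma^+}.$$

*Conformality.* For $\varphi\in C(\Lambda)$ put $L_s\varphi(y)=\sum_{w\in F(y)}\rho_1(w)^s\varphi(w)$. This function is continuous by (H2). Since $h>0$, it converges uniformly to $L_h\varphi$ as $s\to h$, even if $\rho_1$ has zeros. By construction,
$$\int L_s\varphi\,d\mu_s=\int\varphi\,d\mu_s-\frac{\varphi(z)}{P_s(z)}.$$
In the limit, $\int L_h\varphi\,d\mu=\int\varphi\,d\mu$. Both sides define finite measures, so this holds for all bounded Borel $\varphi$.

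For a special pair $(A,f)$, let $\varphi$ be the indicator of $f(A)\cap\Lambda=f(A\cap\Lambda)$. By (H1), $L_h\varphi=1_A|f'|^h$ on $\Lambda$. Hence $\mu$ is $h$-conformal. Indicators of points give, by iteration,
$$\mu\{w\}=\rho_n(w)^h\,\mu\{g^nw\}.\tag{8}$$

*No atoms outside $\Omega$.* Let $y\in\Lambda\setminus\Omega$. If $y$ is not $g$-periodic, distinct chains from $y$ have distinct endpoints. By (8), an atom at $y$ would give these endpoints total mass $P_h(y)\mu\{y\}=\infty$, which is impossible. If $g^ny=y$ with $n\geq1$, then $\rho_n(y)<1$, because $\sum_k\rho_n(y)^{2k}\le P_2(y)<\infty$. Then (8) gives $\mu\{y\}=0$.

*No mass on $\Omega$.* The set $V_m=W\setminus\bigcup_{j<m}F^j(K)$ is an open neighbourhood of $\Omega$. A chain from $z$ that ends in $V_m$ finishes, after its last visit to $K$, with an excursion of length at least $m$. Hence
$$\mu_s(V_m)\le e_m(s)\,G_s(z)/P_s(z)\le e_m(s).$$
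Since $V_m$ is open, $\mu(\Omega)\le\mu(V_m)\le\sup_{h\le s\le h+1}e_m(s)$. This tends to $0$ by Lemma 2. ∎

The Corollary follows from Lemmas 4 and 5 and Proposition 6. (If $\Lambda=\Omega$, then $\Lambda$ is finite and there is nothing to prove.)

## 5. Proof of the Theorem

It remains to identify $h$ with $\delta$, since the point $x$ need not lie in a good disc.

**Lemma 7.** *If $\theta<\delta<\infty$, then $\Lambda\ne\Omega$ and $h=\delta$.*

*Proof.* Put $\mathcal D=\bigcup_iD_i$, which is empty if $\Lambda=\Omega$. The set $W\cup\mathcal D$ is a neighbourhood of $\Lambda_+(x)$, so there is $N$ such that it contains $F^n(x)$ for all $n\ge N$.

Consider the finitely many branches $f$ of level $N$ with $f'(x)\ne0$. None has $f(x)\in\Omega$. Otherwise the branches $T^{jq}\circ f$ would contribute infinitely many equal positive terms to each $P_s(x)$, giving $\delta=\infty$.

Let $\mathcal F$ consist of these branches $f$ and, when $f(x)\in W$, all the branches $f_\gamma\circ f$ with $\gamma$ an excursion from $f(x)$. Lemma 2, with $E=\{f(x)\}$, gives
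$$a_s:=\sum_{\kappa\in\mathcal F}|\kappa'(x)|^s<\infty\qquad(s>\theta).$$

Take any branch of level at least $N$ with nonzero derivative at $x$. Follow its orbit from time $N$ until it first lies outside $W$. We see that the branch either belongs to $\mathcal F$, or is a continuation of some $\kappa\in\mathcal F$ with $\kappa(x)\in\mathcal D$ and $\kappa'(x)\ne0$.

Such a $\kappa$ must exist, since otherwise $P_s(x)<\infty$ for all $s>\theta$. Thus $\Lambda\ne\Omega$. Fix one such $\kappa$. For $s>\theta$,
$$|\kappa'(x)|^sP_s(\kappa(x))\le P_s(x)\le b_s+a_s\sup_{\mathcal D}P_s,$$
where $b_s$ is the finite sum over the levels below $N$. The left inequality holds because distinct branches remain distinct after composition with the locally invertible map $\kappa$.

By Lemma 1, for $s>\theta$ we have $P_s(x)<\infty$ if and only if $s\in I$. As $\delta>\theta$, it follows that $h=\delta$. ∎

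Now Lemmas 4 and 5 give $\operatorname{HD}(\Lambda)\le\delta<2$, and Proposition 6 gives the non-atomic $\delta$-conformal measure. **This proves the Theorem.** ∎

## 6. Complement: the applications

This section is not needed for the Theorem.

For the LLMM and Bullett–Penrose correspondences of [HLL, Theorems 1 and 2], relative hyperbolicity and minimality are verified in [HLL, §3]. We do not repeat that verification. Those limit sets are nondegenerate continua, so the Corollary gives both conclusions directly, with no separate estimate of the critical exponent.

The remaining result, [HLL, Theorem 4], replaces the hypothesis $\theta<\delta<\infty$ by the following assumptions.

* There is a closed forward invariant set $S\ne\widehat{\mathbb C}$ such that the sets $F(z)$, $z\in S$, are pairwise disjoint.
* The resulting inverse map $\psi:F(S)\to S$ has an attracting cycle in the interior.
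* The point $x$ lies in the immediate basin of this cycle and outside the postcritical set $\mathcal{PC}$.

Here $\mathcal{PC}$ is the closure of the backward $F$-orbits of the finitely many branch points of $F$. All branches are defined on any disc that avoids it.

Under these assumptions and (H1)–(H4) we have $1\le\delta\le2$, so the Theorem applies. For completeness we include the argument, which is that of [HLL, §6].

Let $A$ be the component of the basin containing $x$, and let $a\in A$ be the periodic point, of period $k$. The set $A\cap\mathcal{PC}$ lies in the union of the cycle and finitely many $\psi$-orbits. It is therefore countable, and $A'=A\setminus(\mathcal{PC}\cup\{a\})$ is open and connected. Also $x\ne a$, since otherwise $a$ would be a point of $\Lambda\setminus\Omega$ fixed by a repelling branch, contrary to Lemma 4. So $x\in A'$.

Each point of $A'$ lies in a disc $U\subset A'$ that is disjoint from all $\psi^n(U)$, $n\ge1$. The branches on $U$ are injective and have disjoint images in $S$, so $\int_UP_2<\infty$. As $S$ omits a disc, Koebe's theorem shows that the values of $P_s$ are locally comparable on $A'$. Hence $P_2(x)<\infty$. Likewise, if $P_1(x)$ were finite, then $P_1$ would be locally bounded on $A'$.

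Choose a small disc $\Delta$ about $a$ with $\psi^k(\Delta)\subset\Delta$ and $\partial\Delta\subset A'$. The open sets $F^{nk}(\Delta)$ contain $\Delta$ and lie in $S$, so their boundaries have length bounded away from zero. These boundaries lie in $F^{nk}(\partial\Delta)$. Hence $\int_{\partial\Delta}P_1=\infty$, and so $P_1(x)=\infty$. Thus $1\le\delta\le2$.
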